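# An exact criterion for the reactive phase of the ZGB model with selective adsorption sites

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Ziff–Gulari–Barshad (ZGB) model on a square lattice where random fractions $A_{CO}$, $A_O$ and $A_b$ of the sites accept only CO, only oxygen, or both. For every disordered surface ($A_b<1$), we prove that a reactive phase exists if and only if $A_{CO}A_O>0$ or $A_b$ exceeds the site percolation threshold $p_c$. For $A_O=0$, simulations indicated that the O-poisoned phase disappears. We prove that it is replaced by a reactive phase when $0<A_{CO}<1-p_c$, and by CO poisoning at every pressure when $A_{CO}\ge 1-p_c$. We determine the CO$_2$ production rate at small CO pressure $y_{CO}$ up to absolute constants. For dilute defects it is asymptotically $\frac{520}{261}A_{CO}\,y_{CO}$.

PACS: 05.70.Ln, 82.65.Jv, 02.50.Ga

## I. Introduction

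A basic question about a lattice model of catalysis is whether the reaction goes on forever or the surface becomes poisoned. In the ZGB model of CO oxidation [1], simulations show a reactive window between an O-poisoned and a CO-poisoned phase. Proving that this window exists is Problem 5 in Durrett's survey [2]. Coexistence has been proved after changing the adsorbates: Bramson and Neuhauser [3] replaced O$_2$ by a large polymer, and Durrett and Swindle [4] added fast stirring.

Disordered surfaces have been studied mainly by simulations and mean-field theory. Frachebourg, Krapivsky and Redner [5] found that disorder can create a reactive state in the monomer–monomer model. Albano [6] simulated the ZGB model on percolation clusters, and Hoenicke and Figueiredo [7] found that inert sites close its reactive window near the percolation threshold. Hua and Ma [8] removed the O-poisoned phase, which is absent in experiments, by using two kinds of sites.

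The work closest to ours is that of Fulco and Grandi [9], who introduced the model considered here. They simulated a $50\times50$ lattice for 7000 Monte Carlo steps. For $A_O=0$ and $A_{CO}$ up to $0.8$, they reported that the O-poisoned phase disappears, leaving a reactive phase and a CO-poisoned one.

In this work we decide, on the infinite lattice, exactly which of these surfaces can sustain the reaction. We show that for $A_b<1$,

$$\text{a reactive phase exists}\iff A_{CO}A_O>0\ \text{ or }\ A_b>p_c. \tag{1}$$

We prove the disappearance of O poisoning for arbitrarily small $A_{CO}>0$. We also correct the picture of Ref. [9]: for $A_O=0$ and $A_{CO}\ge1-p_c\approx0.407$ there is no reactive phase. To our knowledge, this is the first proof of a transition between reactive and poisoned phases for the ZGB rules with immobile monomers and dimers on a disordered surface. The behavior at $p_c$ resembles that of the diluted contact process described by Vojta and Lee [10]. Section II defines the model and proves three lemmas, and Sec. III contains the results and conclusions.

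## II. Model and probabilistic estimates

Each site of $\mathbb Z^2$ is independently a *c-site*, an *o-site* or a *b-site*, with probabilities $A_{CO}$, $A_O$ and $A_b$. This assignment, the *substrate*, is fixed in time. The reaction steps are:

1. $\rm CO(g)+V\to CO(a)$, on a vacant c-site or b-site;
2. $\rm O_2(g)+2V\to 2O(a)$, on two adjacent vacant sites, neither of them a c-site;
3. $\rm CO(a)+O(a)\to CO_2(g)+2V$, instantaneously, between neighbors.

A pair of sites as in step 2 is called a *free edge*. Distances are graph distances.

Write $y=y_{CO}\in(0,1)$. Every site has a Poisson CO clock of rate $y$, and every edge has an O$_2$ clock of rate $r=(1-y)/2$. The time unit is thus one Monte Carlo step. When a clock rings, the molecule is adsorbed if the rules allow it.

Each ring carries an independent uniform ordering of the four neighbors of each landing site. A newly adsorbed particle reacts with the first neighbor in this ordering that holds the other species, if there is one. The two atoms of a dimer have no common neighbor, so no conflict arises. Note that *CO and O are never adjacent*. These rules define a Feller process [11], which we start from the empty lattice.

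A *steady state* is a weak limit point, as $t\to\infty$, of the joint law of substrate and configuration averaged over $[0,t]$. Steady states exist and are stationary and translation invariant. They remain stationary when conditioned on the substrate. Since the law of the substrate is fixed, weak convergence extends to products of a local function of the configuration with any bounded measurable function of the substrate.

Let $P=P_{CO_2}$ be the production rate per site in a steady state. **All our statements about $P$ hold for every steady state.** They therefore apply to all limit points of the time-averaged mean production. A state is *reactive* if $P>0$.

Let $v_b$ and $v_c$ be the densities of vacant b-sites and vacant c-sites, and let $F$ be the mean number of free edges per site. Stationarity of the CO and O coverages gives

$$P=y(v_b+v_c)=2rF=(1-y)F. \tag{2}$$

Let $I$ be the set of b-sites in infinite b-clusters, and let $\theta=\theta(A_b)$ be its density. Then $\theta>0$ if and only if $A_b>p_c$ [12]. Numerically, $p_c\approx0.5927$.

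The first lemma bounds the production at low CO pressure by the supply through c-sites.

**Lemma 1.** *If $y<1/97$, then*

$$P\le \frac{8y(1-y)}{1-97y}\,v_c .$$

*Proof.* Divide the CO adsorptions at b-sites $x$ into three kinds, with rates $n_1,n_2,n_3$ per site:

1. $x$ is an end of a free edge;
2. $x$ is not an end of a free edge, and has a neighbor holding O;
3. every neighbor of $x$ that is not a c-site holds CO.

Then $yv_b=n_1+n_2+n_3$ and $n_1\le2yF$.

Call a vacant b-site satisfying the third condition a *hole*. An adsorption of the third kind destroys a hole. A site that has just lost a CO is not a hole, because the neighbor where the O landed is vacant. A site that has just lost an O is not a hole either: none of its neighbors holds CO, and one of them is not a c-site, since that O arrived in a dimer. So a hole is created only when CO lands on a b-site next to a vacant b-site. This is an adsorption of the first kind, and it creates at most four holes. By stationarity, $n_3\le4n_1$.

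Next take a large box. Consider the graph whose vertices are the vacant b-sites and o-sites in the box and whose edges are the free edges between them. Let $E$ be its number of edges and $\nu$ the size of a maximum matching. The edges of $\mathbb Z^2$ split into four matchings, so $\nu\ge E/4$. Away from the boundary, $\nu$ changes as follows.

- An adsorption of the second kind attaches a new vertex to an isolated one, so it raises $\nu$ by at least 1.
- An adsorption of the first kind lowers $\nu$ by at most 1. No other CO adsorption lowers it.
- An O$_2$ adsorption deletes at most the two ends of its edge. It lowers $\nu$ by at most 2, and by at most 1 if the edge belongs to a given maximum matching. The resulting loss rate is at most $r(2E-\nu)\le\frac74rE$.

Events near the boundary contribute a rate of the order of the perimeter. The mean of $\nu$ is stationary, so dividing by the area and letting the box grow gives $n_2\le n_1+\frac74rF$. By Eq. (2),

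$$P\le 6n_1+\tfrac74rF+yv_c\le\Big(\frac{12y}{1-y}+\frac78\Big)P+yv_c .$$

Rearranging proves the lemma. ∎

The second lemma shows that finite clusters cannot sustain the reaction when only one type of defect is present.

**Lemma 2.** *Suppose the substrate has no o-sites, or has no c-sites. Almost surely, each finite b-cluster $K$ takes part in only finitely many reactions.*

*Proof.* Just after a reaction involving $K$, some edge with an end in $K$ has both ends vacant. From any such configuration we construct a sequence of at most $4|K|$ rings, with prescribed orderings, that freezes $K$ forever.

This suffices. With probability bounded below by a positive constant depending on $K$ and $y$, exactly these rings, and no others within distance 3 of $K$, occur in the next unit of time. Apply the strong Markov property at successive reaction times more than one unit apart. Infinitely many reactions then have probability zero.

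*No o-sites.* The outer neighbors of $K$ are c-sites, which never hold O. Hence $K$ is frozen once it is covered by CO. While $K$ contains oxygen, choose a rightmost O in $K$. Its right neighbor is vacant, and a CO ring there can remove it. When no O remains, ring the CO clock at every vacant site of $K$.

*No c-sites.* The outer neighbors of $K$ never hold CO, so $K$ is frozen once it is covered by O. We use the following move, available when $z\in K$ is vacant and has a neighbor $x$ not holding CO. If $x$ holds O, remove it by a CO ring at $z$. Then adsorb O$_2$ on $\{z,x\}$. The move adds no CO, and it can remove any chosen CO adjacent to $z$.

Let $S$ be the set of sites of $K$ that lie on an edge with no CO at either end. Initially $S\ne\emptyset$. If $S\ne K$, choose adjacent sites $z\in S$ and $w\in K\setminus S$. Then $w$ holds CO, so $z$ is vacant. The move removes the CO at $w$ and enlarges $S$. After at most $|K|$ moves, $K$ contains no CO.

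Now apply the move at each site of $K$ that is still vacant. It fills that site with O and leaves no new vacancy in $K$. After at most $|K|$ further moves, $K$ is covered by O. ∎

When $A_{CO}A_O=0$, every reaction involves a b-site. By Lemma 2, a site that is neither in $I$ nor adjacent to $I$ receives only finitely many particles, so its time-averaged adsorption rate vanishes. Thus, in a steady state with $A_{CO}A_O=0$,

$$\text{vacant b-sites, vacant c-sites and ends of free edges all lie in } I \text{ or next to } I. \tag{3}$$

The third lemma is the main one. It shows that a single infinite path of b-sites resists poisoning by the minority gas, whatever surrounds it. Part (a) is the delicate case. The last O next to a CO front must itself be removed before a dimer can land there, so both the growth and the erosion of a CO domain are driven by the rare CO arrivals.

**Lemma 3.** *For every $\delta>0$ there is $y_\delta>0$ with the following property. Fix any substrate and any infinite self-avoiding path $x_0,x_1,\dots$ of b-sites. For all sufficiently large $t$:*

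*(a) if $y\le y_\delta$, then $x_0$ holds CO at time $t$ with probability at most $\delta$;*

*(b) if $y\ge1-y_\delta$, then $x_0$ holds O at time $t$ with probability at most $\delta$.*

*Proof.* We use the standard method of comparison with oriented percolation (see [2]). In case (a), let $X_i$ be the edge $\{x_i,x_{i+1}\}$, and call it *live* if neither end holds CO. In case (b), let $X_i$ be the site $x_i$, and call it live if it does not hold O. Every $X_i$ is live at time 0.

Let $N_i$ be the set of 13 sites within distance 2 of $x_{i+1}$. For a suitable $T_0=T_0(y)$ and every $T\in[T_0,2T_0]$, we construct events $G(i,n)$ with three properties.

- $G(i,n)$ depends only on the rings during $[nT,(n+1)T]$ at sites of $N_i$ and on edges meeting $N_i$.
- On $G(i,n)$, if $X_i$ or $X_{i+1}$ is live at time $nT$, then $X_i$ is live at time $(n+1)T$.
- The probability of $G(i,n)$ tends to 1, uniformly in the path and in $T$, as $y\to0$ in case (a) and as $y\to1$ in case (b).

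These properties imply the lemma. Since the path is self-avoiding, the events have a dependency graph whose degree is bounded by an absolute constant. By the theorem of Liggett, Schonmann and Stacey [13], they dominate independent events whose probability also tends to 1.

Now $X_0$ is live at time $nT$ if there are indices $i_1=0,i_2,\dots,i_n$, with increments 0 or 1, such that every $G(i_k,n-k)$ occurs. This is an open path in oriented site percolation, whose survival probability tends to 1 with the density of open sites [14]. Finally, every $t\ge T_0$ equals $nT$ for some integer $n$ and some $T\in[T_0,2T_0]$.

*Construction for (a).* Put $T_0=y^{-5/4}$ and $\tau=y^{-1/4}$. Write $w=x_i$, $z=x_{i+1}$, $x=x_{i+2}$, and set $e=\{w,z\}=X_i$ and $f=\{z,x\}=X_{i+1}$. The *markers* are the two endpoints of the time interval and the times of CO rings in $N_i$ during it. Let $G(i,n)$ be the intersection of three events:

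- (G1) Consecutive markers are more than $\tau$ apart.
- (G2) Within time $\tau$ after each marker except the last, both $e$ and $f$ ring at least four times.
- (G3) Some CO ring at $z$ has $x$ first in its ordering, and the next O$_2$ ring on an edge meeting $N_i$ is on $f$ and has $w$ first in the ordering for $z$.

The probability that (G1) fails is at most $(13y)^2T\tau+26y\tau=O(y^{1/2})$. The probability that (G2) fails is at most

$$2(1+13yT)\,{\rm Prob}[{\rm Poisson}(r\tau)<4],$$

which also tends to 0.

For (G3), condition on the CO ring times and on the merged ring times of the at most 52 edges meeting $N_i$. The edge labels and the orderings remain independent and uniform. On (G1) and (G2), different CO rings at $z$ are followed by different O$_2$ rings. Whenever this is so, these pairs satisfy (G3) independently, each with probability at least $1/(4\cdot52\cdot4)=1/832$. Hence (G1) and (G2) hold while (G3) fails with probability at most $e^{-yT/832}\to0$.

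It remains to check the second property. We use the following observation.

> Suppose $g\in\{e,f\}$ is live at some time and then rings four times before the next marker. Then $g$ carries an O just before that marker and is live just after it.

Indeed, no CO lands on or next to $g$ between markers. So $g$ stays live, and an O that has settled on it remains. Each ring of $g$ while it is free either leaves an O on it or removes two of the at most six adjacent CO molecules. After four rings, $g$ carries an O. A CO arriving at the marker cannot land on that O, and it reacts at once if it lands on the other end of $g$. This proves the observation.

By (G1), (G2) and induction, if $e$ or $f$ is live just after one marker, it is live at all later ones. This settles the case in which $e$ is live at time $nT$.

Suppose instead that $f$ is live at time $nT$, and consider the CO ring in (G3). Just before it, $f$ carries an O. If $w$ does not hold CO, then $e$ is live just after this ring, and we are done.

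If $w$ holds CO, then $z$ is vacant and $x$ holds O. The ring removes that O and makes $f$ free. By (G1)–(G3), the next ring that can affect $w$, $z$ or $x$ is the O$_2$ ring on $f$, and the atom landing at $z$ removes the CO at $w$. Now $e$ is live, and its four rings from (G2) are still to come. By the observation, $e$ is live at the next marker, and hence at time $(n+1)T$.

*Construction for (b).* Put $T_0=(1-y)^{-1/2}$. Let $G(i,n)$ be the event that no edge meeting $\{x_i,x_{i+1}\}$ rings, and that some CO ring at $x_{i+1}$ has $x_i$ first in its ordering. It fails with probability at most $7rT+e^{-yT/4}\to0$.

On this event neither site receives oxygen. If $x_{i+1}$ is live and $x_i$ holds O, then $x_{i+1}$ is vacant as long as that O remains. The O is therefore removed no later than the prescribed CO ring. ∎

Every site of $I$ starts an infinite self-avoiding path of b-sites. So the bounds of Lemma 3 hold at every site of $I$ in any steady state, conditionally on the substrate.

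## III. Results and Conclusions

In the homogeneous model, simulations place the reactive window at about $0.389<y<0.525$ [1]. For disordered surfaces we consider in turn $A_{CO}=0$, $A_O=0$, and the intermediate case. Together, Theorems 1, 2 and 4 prove the criterion (1).

We begin with $A_{CO}=0$. Let $q$ be the mean number, per site, of edges whose two ends are o-sites adjacent to $I$.

**Theorem 1.** *Let $A_{CO}=0$ and $A_O>0$.*

*(a) If $A_b\le p_c$, then for every $y$, almost surely every site eventually freezes, and $P=0$.*

*(b) If $y<1/97$, then $P=0$.*

*(c) If $A_b>p_c$, then $q\ge2A_O^2A_b^{10}\theta>0$ and, uniformly in $A_O$,*

$$\frac{P}{(1-y)\,q}\to1\qquad\text{as } y\to1 .$$

*Proof.* Part (a) follows from Lemma 2, since $I$ is empty. Part (b) is Lemma 1 with $v_c=0$.

For (c), surround a given edge by the ten other sites of its $3\times4$ rectangle. With probability at least $\theta$, some outer neighbor of the rectangle starts an infinite path of b-sites outside it. Independently, with probability $A_O^2A_b^{10}$, the two inner sites are o-sites and the other ten are b-sites. There are two edges per site, which gives the bound on $q$.

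By (3), a free edge either has a vacant b-site as an end or is counted by $q$. Thus $F\le q+4v_b=q+4P/y$. For $y>4/5$, Eq. (2) gives

$$P\le(1-y)\,q\,\frac{y}{5y-4}.$$

For the lower bound, let $y\ge 1-y_\delta$, fix the substrate, and let $u$ be an o-site adjacent to $x\in I$. If $u$ holds O, then $x$ holds O or is vacant. The first possibility has probability at most $\delta$. In the second, the O at $u$ is removed at rate at least $y/4$. Oxygen reaches $u$ at rate at most $2(1-y)$, so by stationarity the second possibility has probability at most $8(1-y)/y$. Applying this to both ends of each edge counted by $q$,

$$P\ge(1-y)\,q\,\Big[1-2\delta-\frac{16(1-y)}{y}\Big].$$

Since $\delta$ is arbitrary, (c) follows. ∎

We turn to $A_O=0$, the case emphasized in Ref. [9].

**Theorem 2.** *Let $A_O=0$ and $A_{CO}>0$.*

*(a) If $A_b\le p_c$, then for every $y$, almost surely every site eventually holds CO forever.*

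*(b) If $y>2/3$, the only steady state is the CO-covered surface.*

*(c) There is an absolute constant $y_0>0$ such that, whenever $A_b>p_c$ and $0<y\le y_0$,*

$$\frac14\;\le\;\frac{P}{y\,A_{CO}\,\theta(A_b)/A_b}\;\le\;9 . \tag{4}$$

*Proof.* (a) By Lemma 2, every site receives finitely many particles. No site can remain vacant forever, since every site accepts CO. CO and O are never adjacent, so the final configuration contains a single species. This species is CO, because c-sites are present.

(b) This is the balance argument of Ref. [4]. We have $F\le2v_b\le2P/y$, so $P\le2(1-y)P/y$. For $y>2/3$ this forces $P=0$. By Eq. (2) there are no vacancies, and we conclude as in (a).

(c) Let $D$ be the event that some neighbor of the origin starts an infinite path of b-sites avoiding the origin. It is independent of the type of the origin, and $\theta=A_b\,{\rm Prob}(D)$. The density of c-sites adjacent to $I$ is therefore

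$$\sigma=A_{CO}\,{\rm Prob}(D)=A_{CO}\,\theta/A_b .$$

Take $y_0=\min(10^{-3},y_{1/4})$, with $y_{1/4}$ from Lemma 3. By (3), $v_c\le\sigma$, and Lemma 1 gives $P\le9y\sigma$.

For each c-site $u$ adjacent to $I$, choose a neighbor $x\in I$ by a translation-invariant rule. With probability at least $3/4$, $x$ does not hold CO. In that case either $x$ is vacant, or $x$ holds O and $u$ is vacant. A site of $I$ is chosen by at most three c-sites. Hence $v_c+3v_b\ge\frac34\sigma$, and Eq. (2) gives $P\ge y\sigma/4$. ∎

Because $y_0$ does not depend on $A_{CO}$, the reactive window does not shrink to a point as $A_{CO}$ increases to $1-p_c$. It contains $(0,y_0]$ all the way to the threshold, and it is empty at the threshold. What vanishes gradually is the production, which by Eq. (4) is comparable to the percolation probability $\theta$.

For dilute defects, the constant in Eq. (4) can be found exactly.

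**Theorem 3.** *Let $A_O=0$. Every limit point of $P/y$ as $y\to0$ equals*

$$\frac{520}{261}\,A_{CO}+O(A_{CO}^2)$$

*for small $A_{CO}$, with an absolute constant in the error term.*

*Proof.* Fix a small $A_{CO}$, and take steady states $\mu_y$ converging weakly to $\mu_0$ along a sequence $y\to0$. By Eq. (2), $P/y$ converges to the vacancy density of $\mu_0$. Under $\mu_0$, no site of $I$ holds CO, by Lemma 3. No edge is free either, since $F\le y/(1-y)$.

*Step 1: balance equations for $\mu_0$.* Let $\Lambda$ be the ball of radius 10 about the origin. Condition on any event of the substrate on which all b-sites of $\Lambda$ belong to $I$. Call a configuration *quiet* if no b-site of $\Lambda$ holds CO and every edge between b-sites of $\Lambda$ carries an O. Quiet configurations have $\mu_0$-probability one, and their $\mu_y$-probability tends to one.

On quiet configurations, define the *move at $u$* as follows. Ring the CO clock at $u$. If this removes an O from a site $z$, and $z$ then lies on free edges, adsorb O$_2$ on one of them, chosen uniformly. The new O at $z$ stays, since no neighbor of $z$ holds CO. For a function $h$ of the states of the origin and its neighbors, let $M_uh$ be its expected value after the move. We claim that

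$$\sum_{|u|\le4}\mu_0(M_uh-h)=0. \tag{5}$$

Run the process from $\mu_y$ for a time $s/y$. Except with probability $O(s^2)$, at most one CO clock rings in $\Lambda$. Suppose the initial configuration is quiet.

If no such clock rings, every O within distance 9 of the origin remains. No edge in that region becomes free, so nothing changes within distance 7.

A single ring, at a given site $u$, has probability $s+O(s^2)$. It removes at most one O, from a neighbor $z$ of $u$. Among edges within distance 9 of the origin, only those at $z$ can then become free. So within distance 7 of the origin, only sites within distance 3 of $u$ can change. If $|u|>4$, then $h$ is unchanged. If $|u|\le4$, the effect is the move at $u$, and it is completed before time $s/y$ with probability tending to one as $y\to0$.

The mean of $h$ is stationary. Letting $y\to0$, dividing by $s$ and letting $s\to0$ gives Eq. (5).

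*Step 2: vacancies stay next to defects.* Suppose also that the origin is a b-site with no c-site as a neighbor. Let $h$ indicate that it is vacant.

No move increases $h$. Indeed, if the O at the origin is removed by a CO landing at $u$, then $\{0,u\}$ is free and the move refills the origin. If the origin is vacant, it has an O neighbor, and the move at the origin fills it with probability at least $1/4$. By Eq. (5), the origin holds O with $\mu_0$-probability one.

*Step 3: an isolated defect.* Call a c-site *regular* if all other sites within distance 20 of it belong to $I$. Suppose the origin is regular. By Step 2, every site of $\Lambda$ other than the origin and its four neighbors holds O.

Let $k$ be the number of vacant neighbors when the origin is vacant. Put $k=5$ when the origin holds CO, in which case all four neighbors are vacant. Only two kinds of move have an effect.

- For $k\le4$, the move at the origin raises $k$ by one. The CO removes a neighboring O if $k\le3$, creating no free edge, and it stays if $k=4$.
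- The move at a vacant neighbor lowers $k$ by one. The CO removes an O from a site $z$ at distance 2 from the origin. A dimer then lands on $z$ and on a vacant neighbor of the origin. The atom on that neighbor stays if $k\le4$, and it removes the CO at the origin if $k=5$.

By Eq. (5), the law $\pi$ of $k$ is stationary for a birth–death chain with upward rate 1 and downward rate $\min(k,4)$. Hence $\pi_k=\min(k+1,4)\,\pi_{k+1}$ for $k\le 4$, and

$$(\pi_0,\dots,\pi_5)=\tfrac1{261}\,(96,\,96,\,48,\,16,\,4,\,1).$$

The five sites contain $1,2,3,4,5,4$ vacancies in these six states, respectively. Their mean number is

$$\frac{96+192+144+64+20+4}{261}=\frac{520}{261}.$$

*Step 4: the error term.* Regular c-sites have density $A_{CO}+O(A_{CO}^2)$. Here we use Peierls' estimate: a finite b-cluster is surrounded by a circuit of at least four c-sites (diagonal steps allowed), so a given site lies in one with probability $O(A_{CO}^4)$.

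By Step 2, a vacancy that is neither at nor next to a regular c-site has, within distance 21, either two c-sites or a b-site outside $I$. Such vacancies have density $O(A_{CO}^2)$. Adding the two contributions proves the theorem. ∎

In the intermediate case, both types of defect are present and percolation plays no role.

**Theorem 4.** *If $A_{CO}A_O>0$, then for every $y\in(0,1)$,*

$$P\ge\frac{y(1-y)}{2-y}\,A_{CO}^2A_O^2>0 .$$

*Proof.* Consider the unit squares whose two lower sites are o-sites and whose two upper sites are c-sites. They have density $A_{CO}^2A_O^2$. In such a square, either the lower edge is free, or a lower site holds O and the c-site above it is vacant. Each c-site lies in at most two such squares. Therefore

$$A_{CO}^2A_O^2\le F+2v_c\le\frac{P}{1-y}+\frac{2P}{y},$$

which is the stated bound. ∎

In summary, we have identified all compositions of the disordered surface that admit a reactive phase. With both types of selective site, the surface is reactive at every pressure. With only one type, a reactive phase exists exactly when the sites accepting both species percolate, and a poisoned phase then exists as well. Any density of CO-only sites between 0 and $1-p_c$ replaces O poisoning at low pressure by a production of order $y_{CO}$. At higher densities, including the range from $1-p_c$ to $0.8$ covered in Ref. [9], production is transient.

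We have not computed the constant $y_0$, and the value supplied by the proof is very small. We have also not determined the location or the order of the transitions in $y_{CO}$. The existence of a reactive window on the homogeneous surface, $A_b=1$, is not settled here.
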